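\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}_\eps}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathcal D}
\newcommand{\WW}{\mathcal W}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Degenerate crossings and resolvent estimates:\\ a sharp angle condition}
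\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\noindent{\bf Abstract}: {\it We consider semi-classical Schr\"odinger operators with a matrix potential whose eigenvalues and eigenprojectors are smooth, with no restriction on the tangency of the flows to the crossing set. If this set has measure zero, the $O(1/\eps)$ resolvent estimate always implies non-trapping. The converse holds if the eigenprojectors turn by a total angle less than $\pi$ at the branching points of each trajectory, and the constant $\pi$ is optimal. The two properties are therefore equivalent when the eigenvalues are analytic, and when the gaps vanish at first order. They are not equivalent for gaps of second order, and for flat gaps the resolvent of a non-trapping operator can grow at any subexponential rate. We also give a dynamical sufficient condition valid for crossings of arbitrary type.}}

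\section{Introduction and main results}

\subsection{Resolvent estimate and non-trapping condition}

Our subject is the self-adjoint operator
$$P(\eps)=-\frac{\eps^2}{2}\Delta+M(x)\quad\text{on }L^2(\R^d,\C^N),$$
with domain $H^2$ and symbol $p(x,\xi)=\frac12|\xi|^2+M(x)$. Throughout, $M$ is smooth, Hermitian and of long range: for some matrix $M_\infty$ and some $\rho>0$,
\begin{equation}\label{lr}
|\partial^\alpha(M(x)-M_\infty)|\le C_\alpha\jx^{-\rho-|\alpha|}\qquad\text{for all }\alpha .
\end{equation}
We fix an open interval $I_0$ containing no eigenvalue of $M_\infty$. The resolvent estimate is the following property.
\begin{itemize}
\item[(R)] For every compact interval $I\subset I_0$ and every $s>1/2$, as $\eps\to0$,
$$\mathcal N_{I,s}(\eps):=\sup_{\operatorname{Re}z\in I,\ \operatorname{Im}z\ne0}\big\|\jx^{-s}(P(\eps)-z)^{-1}\jx^{-s}\big\|=O(\eps^{-1}).$$
\end{itemize}
Following Duyckaerts, Fermanian Kammerer and Jecko \cite{DFJ}, we say that $M$ has a \emph{smooth crossing} if
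\begin{equation}\label{smooth}
M(x)=\sum_{j=1}^mE_j(x)\Pi_j(x),
\end{equation}
where the $E_j$ are smooth real functions and the $\Pi_j$ are smooth, nonzero, mutually orthogonal projectors with sum $\Id$. For $j\ne k$ put $\CC_{jk}=\{E_j=E_k\}$ and $\Gamma_{jk}=\CC_{jk}\times\R^d$. The \emph{crossing set} $\CC$ is the union of the $\CC_{jk}$.

Let $H_j=(\xi,-\nabla E_j)$ be the Hamilton field of $\lambda_j=\frac12|\xi|^2+E_j$, and $\Phi_j^t$ its flow. A \emph{trajectory of energy $E$} is an integral curve $\gamma(t)=(x(t),\xi(t))$, $t\in\R$, of some $H_j$, lying in $\lambda_j^{-1}(E)$. We write $J(\gamma)$ for the set of all indices $j$ for which this holds, $E$ being given. The non-trapping condition reads:
\begin{itemize}
\item[(NT)] Along every trajectory with energy in $I_0$, $|x(t)|\to\infty$ as $|t|\to\infty$.
\end{itemize}

For scalar potentials, (R) and (NT) are equivalent \cite{RT,Wa}. Theorem~1.3 of \cite{DFJ} extends this to smooth crossings, for $I_0\subset(\|M_\infty\|,+\infty)$, under two hypotheses. First, each set $\bigcup_{k\neq j}\Gamma_{jk}$ lies in a hypersurface $\Sigma_j$. Second, the matrix
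$$\dot\Pi_j(x,\xi):=\xi\cdot\nabla\Pi_j(x)$$
vanishes on $\mathcal F_j\cap\lambda_j^{-1}(I_0)$, where $\mathcal F_j\subset\Sigma_j$ is a set of points of infinite order tangency, which contains every piece of trajectory of $H_j$ lying in $\Sigma_j$. Remark~1.4 of \cite{DFJ} suggests that the second hypothesis cannot be removed. We show that it is not needed for one implication, and that for the other it can be replaced by a quantitative condition with an optimal constant.

\begin{defi}\label{d:angle}
Let $j\ne k$. A point $X\in\R^{2d}$ is a \emph{contact point}, $X\in\TT_{jk}$, if $0$ is a Lebesgue density point of both sets
$$\{t:\Phi_j^tX\in\Gamma_{jk}\}\qquad\text{and}\qquad\{t:\Phi_k^tX\in\Gamma_{jk}\}.$$
It is a \emph{branching point}, $X\in\BB_{jk}$, if moreover $\Phi_j^tX\ne\Phi_k^tX$ for some $t\in\R$. With $\kappa_{jk}=\|\Pi_k\dot\Pi_j\Pi_j\|$, the \emph{angle} of a trajectory $\gamma$ is
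$$\Theta(\gamma)=\sum_{j\in J(\gamma)}\sum_{k\ne j}\int_\R(\one_{\BB_{jk}}\kappa_{jk})(\gamma(t))\,dt .$$
\end{defi}

The sets $\TT_{jk}$ and $\BB_{jk}$ are Borel and symmetric in $j,k$. Differentiating $\Pi_j\Pi_k=0$ gives
\begin{equation}\label{anti}
\Pi_j\dot\Pi_k\Pi_k=-(\Pi_k\dot\Pi_j\Pi_j)^*,
\end{equation}
so $\kappa_{jk}=\kappa_{kj}$. When $N=m=2$, $\kappa_{12}$ is the angular velocity of the eigenlines.

\begin{theorem}\label{t:main}
Assume \eqref{lr} and \eqref{smooth}.
\begin{enumerate}
\item[(a)] If $\CC$ has Lebesgue measure zero, then {\rm(R)} implies {\rm(NT)}.
\item[(b)] If $\Theta(\gamma)<\pi$ for every trajectory with energy in $I_0$, then {\rm(NT)} implies {\rm(R)}.
\end{enumerate}
\end{theorem}

\begin{cor}\label{c:main}
Assume \eqref{lr} and \eqref{smooth}. Then {\rm(R)} and {\rm(NT)} are equivalent in each of the following cases:
\begin{enumerate}
\item[(a)] the functions $E_j$ are real analytic;
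\item[(b)] $\nabla E_j\ne\nabla E_k$ on $\CC_{jk}$, for all $j\ne k$;
\item[(c)] $d=1$ and $\CC$ has measure zero;
\item[(d)] the two hypotheses of \cite[Theorem 1.3]{DFJ} recalled above hold.
\end{enumerate}
\end{cor}

\begin{rem}
In all four cases the angles are zero. Cases (a) and (b) allow whole trajectories to lie in the crossing set while the projectors turn. The local models $x_1^2\Pi(x_2)$ and $x_1\Pi(x_2)$, with $\Pi$ a rotating projector, are of this kind and are excluded in \cite{DFJ}.
\end{rem}

The next theorem shows that (NT) alone does not imply (R). It also shows that the constant $\pi$, and the order of vanishing in Corollary~\ref{c:main}(b), cannot be improved.

\begin{theorem}\label{t:ex}
Let $N=m=2$ and $I_0=(\frac14,\frac34)$. The potentials below are real symmetric, belong to the Schwartz class, have a smooth crossing, and satisfy {\rm(NT)}.
\begin{enumerate}
\item[(a)] For $d=2$ there is a family $M_\alpha$, $0\le\alpha\le\pi/2$, whose eigenvalues do not depend on $\alpha$, whose crossing set is a smooth curve, and for which $\max_\gamma\Theta(\gamma)=2\alpha$. Property {\rm(R)} holds for $\alpha<\pi/2$ and fails for $\alpha=\pi/2$.

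Moreover, given any function $\delta(\eps)\to0$, the family can be chosen so that, for $\alpha=\pi/2$, $I=[\frac13,\frac23]$, any $s>1/2$ and all small $\eps$,
$$\mathcal N_{I,s}(\eps)\ge e^{\delta(\eps)/\eps}.$$
\item[(b)] For $d=3$ there is a potential for which {\rm(R)} fails, although $E_1-E_2$ vanishes at order at most two at each point of $\CC$.
\end{enumerate}
\end{theorem}

Our last result on resolvents does not require \eqref{smooth}. Let $\Pi_1,\dots,\Pi_m$ be any smooth, mutually orthogonal projectors with sum $\Id$ which commute with $M$. The choice $m=1$, $\Pi_1=\Id$ is always possible. For an energy $E$, put
$$K_j(X)=\operatorname{Ran}\Pi_j(x)\cap\ker(p(X)-E),\qquad X=(x,\xi).$$

\begin{defi}\label{d:broken}
A \emph{$j$-arc} is a Lipschitz curve $(x(t),\xi(t))$ on an interval such that, for almost every $t$,
$$\dot x=\xi,\qquad-\dot\xi\in\operatorname{conv}\big\{(\nabla M(x)v,v):v\in K_j(x,\xi),\ |v|=1\big\}.$$
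Let $Z_{jk}=\{K_j\ne0,\ K_k\ne0\}$. A point $X$ is a \emph{switching point} for $(j,k)$ if $\kappa_{jk}(X)\ne0$ and if, for $l=j$ and for $l=k$, there is an $l$-arc $\gamma$ with $\gamma(0)=X$ such that $0$ is a density point of $\{t:\gamma(t)\in Z_{jk}\}$.

A \emph{broken trajectory} of energy $E$ is a continuous curve on $\R$ made of a locally finite succession of arcs, possibly reduced to points, in which each passage from a $j$-arc to a $k$-arc occurs at a switching point for $(j,k)$.
\end{defi}

Under \eqref{smooth}, the $j$-arcs are pieces of trajectories of $H_j$ and the switching points lie in $\TT_{jk}$.

\begin{theorem}\label{t:general}
Assume only \eqref{lr}. If no broken trajectory with energy in $I_0$ is bounded, then {\rm(R)} holds.
\end{theorem}

\subsection{Degenerate crossings and Wigner measures}

The sufficient conditions above come from a description of the exchanges between modes. Call a \emph{quasimode at energy $E$} a sequence $v_n\in H^2$, supported in a fixed ball, such that
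\begin{equation}\label{qm}
\|v_n\|=1,\qquad\|(P(\eps_n)-E_n)v_n\|=o(\eps_n),\qquad\eps_n\to0,\quad E_n\in\R,\quad E_n\to E .
\end{equation}
Let $\op$ be the semi-classical Weyl quantization. Along a subsequence, $(v_n)$ has a Wigner measure $\mu$ \cite{GMMP}: this is a nonnegative matrix-valued measure such that
$$(\mathrm{op}_{\eps_n}(a)v_n,v_n)\to\tr\int a\,d\mu,\qquad a\in C_0^\infty(\R^{2d},\C^{N,N}).$$
Write $\mu=\DD\nu$ with $\nu=\tr\mu$. For projectors $\Pi_j$ as in Definition~\ref{d:broken}, set
$$r_j=\tr(\Pi_j\DD),\qquad\nu_j=r_j\nu,\qquad f_{jk}=2\operatorname{Re}\tr(\Pi_k\dot\Pi_j\Pi_j\DD),\qquad f_j=\sum_{k\ne j}f_{jk}.$$
One should think of $f_{jk}\nu$ as the flux from mode $k$ into mode $j$.

\begin{theorem}\label{t:prop}
The measure $\nu$ is a compactly supported probability measure, and
\begin{equation}\label{flux}
f_{jk}=-f_{kj},\qquad|f_{jk}|\le2\kappa_{jk}\sqrt{r_jr_k}.
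\end{equation}
\begin{enumerate}
\item[(a)] Assume \eqref{smooth}. Then, $\nu$-almost everywhere, $r_j=0$ outside $\lambda_j^{-1}(E)$ and $f_{jk}=0$ outside $\TT_{jk}$. If $a$ and $\dot a$ are locally bounded Borel functions with $a\circ\Phi_j^t-a=\int_0^t\dot a\circ\Phi_j^s\,ds$ for all $t$, then
\begin{equation}\label{transport}
\int\dot a\,d\nu_j=-\int af_j\,d\nu .
\end{equation}
\item[(b)] In all cases, $\supp\nu$ contains a broken trajectory of energy $E$.
\end{enumerate}
\end{theorem}

\subsection{Comments on the results}

The closest earlier work is \cite{DFJ}, which generalizes a theorem of Jecko \cite{J05}. Section~4 of \cite{DFJ} exhibits a transfer between two modes along a flat crossing. Our first example uses that mechanism inside a closed path.

For other types of crossings, Fermanian Kammerer and Rousse \cite{FR} prove (R) under a generalized non-trapping assumption when the crossings are isolated points. Jecko \cite{J03} proves it when there is a scalar escape function. Such a function increases at a positive rate along every arc, so Theorem~\ref{t:general} contains that criterion. Assal \cite{As} gives, for $d\ne2$ and energies above $\|M_\infty\|$, a bound $e^{C/\eps}$ without any dynamical assumption; this should be compared with Theorem~\ref{t:ex}(a) and Remark~\ref{r:dim}. In dimension one, and with a small off-diagonal coupling, Higuchi \cite{Hi} studies resonances produced by closed paths made of two non-trapping trajectories, and Assal, Fujii\'e and Higuchi \cite{AFH} study tangential crossings of finite order.

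We do not obtain a condition that is necessary and sufficient for every smooth crossing. No such condition can be stated in terms of the eigenvalues and the broken trajectories alone, because the potentials $M_\alpha$, $0<\alpha\le\pi/2$, share both. We also leave open whether Theorem~\ref{t:ex}(b) holds for $d=2$.

\medskip

As in \cite{J05,FR,DFJ}, necessity is proved by Wang's argument \cite{Wa} and sufficiency by the contradiction argument of Lebeau \cite{Le} and Burq \cite{Bu}. The balance equation for $\nu_j$ is a variant of those in \cite{GMMP,DFJ}. The transfinite induction of \cite{DFJ} is replaced by Fubini's theorem. The constant $\pi$ comes from the classical Riccati proof of Wirtinger's inequality, carried out along each trajectory. Theorem~\ref{t:prop}(b) rests on Ambrosio's superposition principle \cite{AGS}, which was used for semi-classical limits with rough potentials in \cite{AFFGP}; a related treatment of jumps in an enlarged space appears in \cite{ARS}. Theorem~\ref{t:ex}(b) uses the relaxation method of control theory.

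Section~\ref{s:res} derives Theorem~\ref{t:main}, Corollary~\ref{c:main} and Theorem~\ref{t:general} from Theorem~\ref{t:prop}, which is proved in Section~\ref{s:prop}. Section~\ref{s:ex} contains the examples. The Appendix deals with spatial infinity.

\section{Non-trapping and the resolvent estimate}\label{s:res}

We use the standard symbolic calculus \cite{DS}, including the bound $\|\op(c)\|\le\sup\|c\|+o(1)$ for compactly supported symbols. One commutator formula serves throughout. Let $\Pi_j$ commute with $M$, and let $a\in C_0^\infty(\R^{2d})$ be scalar. Then
\begin{equation}\label{comm}
\frac i\eps[P(\eps),\op(a\Pi_j)]=\op\Big((\xi\cdot\nabla_xa)\Pi_j-\nabla_\xi a\cdot\Pi_j\nabla M\Pi_j+a\dot\Pi_j+[M,b]\Big)+O(\eps),
\end{equation}
with $b=\frac12\nabla_\xi a\cdot[\nabla\Pi_j,\Pi_j]$. Indeed, the calculus gives the symbol
$$\xi\cdot\nabla_x(a\Pi_j)-\tfrac12\nabla_\xi a\cdot(\nabla M\,\Pi_j+\Pi_j\nabla M),$$
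and differentiating $[M,\Pi_j]=0$ yields
$$\nabla M\,\Pi_j+\Pi_j\nabla M-2\Pi_j\nabla M\Pi_j=[[\nabla M,\Pi_j],\Pi_j]=-[M,[\nabla\Pi_j,\Pi_j]].$$
Since $\Pi_j^2=\Pi_j$, we also have
\begin{equation}\label{offdiag}
\dot\Pi_j=\sum_{k\ne j}\big(\Pi_k\dot\Pi_j\Pi_j+\Pi_j\dot\Pi_j\Pi_k\big).
\end{equation}
Under \eqref{smooth}, $\Pi_j\nabla M\Pi_j=\nabla E_j\,\Pi_j$, so the first two terms in \eqref{comm} add up to $(H_ja)\Pi_j$.

\subsection{Necessity of the non-trapping condition}

We prove Theorem~\ref{t:main}(a). Fix $j$ and a compact interval $I\subset I_0$. By Kato's theorem \cite[Theorems XIII.25 and XIII.30]{RS}, the bound $\mathcal N_{I,1}(\eps)=O(\eps^{-1})$ implies, for small $\eps$,
\begin{equation}\label{kato}
\int_\R\big\|\jx^{-1}e^{-itP(\eps)/\eps}\one_I(P(\eps))\psi\big\|^2dt\le C_I\|\psi\|^2 .
\end{equation}
The flow $\Phi_j^t$ preserves Lebesgue measure and $\CC$ is negligible. By Fubini's theorem, for almost every $X_0=(x_0,\xi_0)$, the curve $\gamma(t)=\Phi_j^tX_0$ satisfies $x(t)\notin\CC$ for almost every $t$. Take such an $X_0$, with $E=\lambda_j(X_0)$ in the interior of $I$, and fix $T>0$.

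Let $v\in\operatorname{Ran}\Pi_j(x_0)$ be a unit vector, and put
$$\psi_0=(\pi\eps)^{-d/4}e^{-|x-x_0|^2/(2\eps)+i\xi_0\cdot x/\eps}\,v,\qquad\psi(t)=e^{-itP(\eps)/\eps}\psi_0 .$$
As $\|(P(\eps)-E)\psi_0\|\to0$, we have $\|\psi_0-\one_I(P(\eps))\psi_0\|\to0$. Hence
\begin{equation}\label{kato2}
\limsup_{\eps\to0}\int_{-T}^T\|\jx^{-1}\psi(t)\|^2dt\le C_I .
\end{equation}

Let $L$ bound $\|\dot\Pi_j\|$ on a compact neighborhood of $\gamma([-T,T])$. Choose a smooth function $0\le\zeta\le1$, compactly supported in the open set $\{t:x(t)\notin\CC\}$, such that $L\int_{-T}^T(1-\zeta)\,dt\le1/4$. Next choose $a\in C_0^\infty$ with $0\le a\le1$ and $a(X_0)=1$, and put $a_t=a\circ\Phi_j^{-t}$. If $\supp a$ is small enough, then for $|t|\le T$:
\begin{itemize}
\item $\|\dot\Pi_j\|\le L$ and $\jx\le2\langle x(t)\rangle$ on $\supp a_t$;
\item $\supp a_t$ does not meet $\CC\times\R^d$ when $t\in\supp\zeta$.
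\end{itemize}
Outside $\CC$, each term of \eqref{offdiag} is the commutator of $M$ with a smooth matrix. Thus $\zeta(t)a_t\dot\Pi_j$ is of the form $[M,\cdot\,]$. By \eqref{comm}, the function $n(t)=(\op(a_t\Pi_j)\psi(t),\psi(t))$ therefore satisfies
$$n'(t)=\big(\op\big((1-\zeta(t))a_t\dot\Pi_j+[M,b_t]\big)\psi(t),\psi(t)\big)+O(\eps),$$
where $b_t$ is a smooth family of compactly supported symbols. The term containing $b_t$ contributes $O(\eps)$ after integration in time, because
$$\eps\frac d{dt}(\op(b_t)\psi,\psi)=i(\op([M,b_t])\psi,\psi)+O(\eps).$$
Since $n(0)\to1$, we obtain, uniformly for $|t|\le T$,
$$\tfrac34-o(1)\le n(t)\le\big(2\langle x(t)\rangle+o(1)\big)\|\jx^{-1}\psi(t)\| .$$
Together with \eqref{kato2}, this gives $\int_{-T}^T\langle x(t)\rangle^{-2}dt\le16C_I$.

By continuity in $X_0$, the last bound holds for every $X_0$ with energy in the interior of $I$, and it holds for every $T$. The function $\langle x(t)\rangle^{-2}$ is thus integrable on $\R$. It is also Lipschitz, since the speed is bounded. So it tends to $0$ at infinity, which is (NT). \qed

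\subsection{Sufficiency of the non-trapping condition}

The following reduction is proved in the Appendix.

\begin{prop}\label{p:qm}
Assume \eqref{lr}. If {\rm(R)} fails, there is a quasimode at some energy $E\in I_0$.
\end{prop}

Theorem~\ref{t:general} follows at once from this proposition and Theorem~\ref{t:prop}(b). To prove Theorem~\ref{t:main}(b), we assume its hypotheses and (NT), take a quasimode at an energy $E\in I_0$, and reach a contradiction.

\medskip\noindent\emph{Step 1. Test functions.}
Put $c_{jk}=\one_{\BB_{jk}}\kappa_{jk}=c_{kj}$. For $X\in\lambda_j^{-1}(E)$, let $\gamma(t)=\Phi_j^tX$ and define
$$c_j(X)=\sum_{l\in J(\gamma)}\sum_{k\ne l}c_{lk}(X),\qquad\Theta_j(X)=\Theta(\gamma)=\int_\R c_j(\gamma(t))\,dt,$$
$$S_j(X)=\frac12\int_{-\infty}^0c_j(\gamma(t))\,dt-\frac12\int_0^\infty c_j(\gamma(t))\,dt,\qquad L_j(X)=\frac{2\pi}{\pi+\Theta_j(X)} .$$
These functions are Borel, and $c_j$ is locally bounded with $c_j\ge\sum_{k\ne j}c_{jk}$. The functions $\Theta_j$ and $L_j$ are invariant under $\Phi_j^t$, and $1<L_j\le2$ because $\Theta_j<\pi$. The derivative of $S_j$ along the flow is $c_j$, and $|S_j|\le\Theta_j/2$.

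Fix $\Theta_0<\pi$. On $\{\Theta_j\le\Theta_0\}$ we have $|L_jS_j|\le\pi\Theta_0/(\pi+\Theta_0)<\pi/2$. Hence
$$a_j=\one_{\{\Theta_j\le\Theta_0\}}L_j\tan(L_jS_j)$$
is bounded, and its derivative along the flow is
$$\dot a_j=\one_{\{\Theta_j\le\Theta_0\}}\,c_j\,(L_j^2+a_j^2).$$
We extend $c_j$, $a_j$ and $\dot a_j$ by $0$ outside $\lambda_j^{-1}(E)$.

\medskip\noindent\emph{Step 2. There is no flux at branching points.}
Summing \eqref{transport} over $j$ gives
$$\sum_j\int\dot a_j\,d\nu_j=-\sum_{j\ne k}\int a_jf_{jk}\,d\nu .$$
Almost every point where $f_{jk}\ne0$ belongs to $\TT_{jk}\cap\lambda_j^{-1}(E)\cap\lambda_k^{-1}(E)$. If such a point is not in $\BB_{jk}$, the trajectories of $H_j$ and $H_k$ through it coincide. Then $a_j=a_k$ there, and the terms $(j,k)$ and $(k,j)$ cancel by \eqref{flux}. On $\BB_{jk}$, \eqref{flux} gives
$$|a_jf_{jk}|\le c_{jk}(a_j^2r_j+r_k).$$
Using the symmetry of $c_{jk}$, we obtain
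$$\sum_j\int\dot a_j\,d\nu_j\le\sum_j\int c_j(a_j^2+1)\,d\nu_j .$$
All these integrals are finite, and the terms $c_ja_j^2$ are the same on both sides. Thus
$$\sum_j\int_{\{\Theta_j\le\Theta_0\}}L_j^2c_j\,d\nu_j\le\sum_j\int c_j\,d\nu_j .$$
Letting $\Theta_0\uparrow\pi$, we find $\sum_j\int(L_j^2-1)c_j\,d\nu_j\le0$. Since $L_j>1$, it follows that $c_jr_j=0$ almost everywhere. By \eqref{flux}, $f_{jk}=0$ almost everywhere on $\BB_{jk}$.

\medskip\noindent\emph{Step 3. Conclusion.}
At almost every point where $f_{jk}\ne0$, we now know that $\Phi_j^t=\Phi_k^t$ for all $t$. Let $\chi\in C_0^\infty$ equal $1$ on $\supp\nu$. By \eqref{transport} and the antisymmetry of $f_{jk}$,
$$\frac d{dt}\sum_j\int\chi\circ\Phi_j^t\,d\nu_j=-\sum_{j\ne k}\int\chi\circ\Phi_j^t\;f_{jk}\,d\nu=0 .$$
The differentiated sum equals $1$ at $t=0$. By (NT) and dominated convergence, it tends to $0$ as $t\to\infty$. This contradiction proves Theorem~\ref{t:main}(b). \qed

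\subsection{Proof of Corollary~\ref{c:main}}

A smooth function of one variable is flat at any non-isolated zero. The next lemma shows that two trajectories through a contact point agree to infinite order. It uses the special form of $\lambda_j$.

\begin{lem}\label{l:flat}
Let $X\in\TT_{jk}$ and $g=E_j-E_k$, and let $x_j(t)$, $x_k(t)$ be the positions of $\Phi_j^tX$, $\Phi_k^tX$. Then $\nabla g(x_j(t))$ and $x_j(t)-x_k(t)$ vanish to infinite order at $t=0$.
\end{lem}

\begin{proof}
Both $g(x_j(t))$ and $g(x_k(t))$ are flat at $0$. The difference $y=x_j-x_k$ satisfies
\begin{equation}\label{ode}
\ddot y=-\nabla g(x_j)+O(|y|),\qquad y(0)=\dot y(0)=0 .
\end{equation}
Suppose that $\nabla g(x_j(t))=t^nv+O(t^{n+1})$ with $n\ge0$ and $v\ne0$. By \eqref{ode} and Gronwall's lemma,
$$y=-\frac{t^{n+2}\,v}{(n+1)(n+2)}+O(t^{n+3}).$$
Consequently
$$g(x_k)-g(x_j)=-\nabla g(x_j)\cdot y+O(|y|^2)=\frac{|v|^2\,t^{2n+2}}{(n+1)(n+2)}+O(t^{2n+3}),$$
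which is not flat, a contradiction. So $\nabla g(x_j(t))$ is flat, and then $y$ is flat by \eqref{ode}.
\end{proof}

It suffices to check in each case that $\CC$ is negligible and that all angles vanish.

(a) Merging identical eigenvalues changes neither (R) nor (NT). Once this is done, $\CC$ is negligible. The trajectories are analytic in $t$, so by Lemma~\ref{l:flat} those through a contact point coincide. Hence $\BB_{jk}=\emptyset$.

(b) The set $\CC$ is a finite union of hypersurfaces, and $\TT_{jk}=\emptyset$ by Lemma~\ref{l:flat}.

(c) If $\xi\ne0$, the map $t\mapsto x(t)$ is a local diffeomorphism, so $(x,\xi)\notin\TT_{jk}$. If $\xi=0$, then $\kappa_{jk}=0$.

(d) Clearly $\CC$ is negligible, and it is enough to show that $\TT_{jk}\subset\mathcal F_j$. We recall the construction of $\mathcal F_j$ \cite[Definitions 3.3 and 3.4]{DFJ}. It starts from the set $F(0)$ of points where $H_j$ is tangent to $\Sigma_j$ to infinite order. The set $F(\beta+1)$ is obtained from $F(\beta)$ by deleting each point near which $F(\beta)$ lies in a hypersurface having finite order contact with $H_j$ at that point. At limit ordinals one takes intersections, and $\mathcal F_j$ is the final set.

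Let $X\in\TT_{jk}$ and $\gamma(t)=\Phi_j^tX$. Let $S$ be the set of condensation points of the closed set $\{t:\gamma(t)\in\Gamma_{jk}\}$. Then $0\in S$, and $S$ has no isolated point. So if a hypersurface contains $\gamma(t)$ for all $t\in S$ near some $t_0\in S$, it has infinite order contact with $H_j$ at $\gamma(t_0)$. By induction, $\gamma(S)\subset F(\beta)$ for every $\beta$. Hence $X\in\mathcal F_j$. \qed

\section{Propagation of the Wigner measure}\label{s:prop}

This section is devoted to Theorem~\ref{t:prop}.

\subsection{The balance equation}

By \eqref{qm}, $\|\eps_n\nabla v_n\|$ is bounded. As the $v_n$ are supported in a fixed ball, $\nu$ is a probability measure. The symbolic calculus gives $(p-E)\DD=0$ almost everywhere. Therefore $\supp\nu$ is compact, and $\DD$ commutes with $M$. After setting $\DD=0$ on a null set, we may assume that $\DD$ is Borel, that $\DD\ge0$ and $(p-E)\DD=0$ everywhere, and that $\DD=0$ outside $\supp\nu$.

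The first relation in \eqref{flux} follows from \eqref{anti}. The second follows from the Cauchy--Schwarz inequality for the Hilbert--Schmidt norm, since $\|\Pi_j\DD^{1/2}\|_{HS}^2=r_j$.

Where $r_j>0$, the matrix $r_j^{-1}\Pi_j\DD\Pi_j$ is nonnegative, has trace one, and has range in $K_j$. In particular $K_j\ne0$ there, and
\begin{equation}\label{force}
F_j:=r_j^{-1}\tr(\Pi_j\nabla M\Pi_j\DD)\in\operatorname{conv}\{(\nabla Mv,v):v\in K_j,\ |v|=1\}.
\end{equation}
Now evaluate \eqref{comm} on $v_n$. The left side tends to $0$ by \eqref{qm}, and $\tr([M,b]\DD)=0$. With \eqref{offdiag}, we get
\begin{equation}\label{balance}
\int(\xi\cdot\nabla_xa-F_j\cdot\nabla_\xi a)\,d\nu_j=-\int af_j\,d\nu,\qquad a\in C_0^\infty(\R^{2d}).
\end{equation}

\subsection{Localization of the flux}

We prove part (a). Under \eqref{smooth}, $r_j>0$ implies $\lambda_j=E$ and $F_j=\nabla E_j$. Apply \eqref{balance} to $a\circ\Phi_j^s$ and integrate in $s$:
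\begin{equation}\label{duhamel}
\int a\circ\Phi_j^t\,d\nu_j-\int a\,d\nu_j=-\int_0^t\!\int a\circ\Phi_j^s\;f_j\,d\nu\,ds .
\end{equation}
For fixed $t$, this is an equality between compactly supported measures tested on $a$. It therefore extends to all locally bounded Borel functions $a$.

Let $a$ and $\dot a$ be as in the statement. The left side of \eqref{duhamel} equals $\int_0^t\int\dot a\circ\Phi_j^s\,d\nu_j\,ds$. The inner integral is continuous in $s$, by \eqref{duhamel} applied to $\dot a$. The inner integral on the right side is continuous in $s$ by dominated convergence. Dividing by $t$ and letting $t\to0$ gives \eqref{transport}.

\begin{lem}\label{l:thin}
Let $A$ be a Borel set such that $\{t:\Phi_j^tX\in A\}$ is negligible for every $X$. Then $\nu_j(A)=0$.
\end{lem}

\begin{proof}
Take $a=\one_A$ in \eqref{duhamel}. The right side vanishes by Fubini's theorem. So $\nu_j(A)=\int\one_A\circ\Phi_j^t\,d\nu_j$ for all $t$. The integral of this expression over $t\in[0,1]$ is $0$, again by Fubini's theorem.
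\end{proof}

Let $A$ be the set of $X\in\Gamma_{jk}$ such that $0$ is not a density point of $\{t:\Phi_j^tX\in\Gamma_{jk}\}$. By Lebesgue's density theorem, Lemma~\ref{l:thin} applies to $A$. Hence $r_j=0$ almost everywhere on $A$, and the same holds with $j$ and $k$ exchanged. As $r_jr_k=0$ outside $\Gamma_{jk}$, we conclude that $r_jr_k=0$ almost everywhere outside $\TT_{jk}$. In view of \eqref{flux}, part (a) is proved.

\subsection{Broken trajectories}

We prove part (b), using the superposition principle \cite[Theorem 8.2.1]{AGS} in the following form. \emph{Let $Y$ be a bounded Borel vector field on $\R^n$, and $\tilde\nu$ a probability measure with $\operatorname{div}(Y\tilde\nu)=0$. Then there is a probability measure on $C([0,1],\R^n)$, carried by the absolutely continuous integral curves of $Y$, whose marginal at every time is $\tilde\nu$.}

Disintegrate this measure with respect to the initial point, and concatenate the curves as a stationary Markov chain. This yields a probability measure $\mathbb P$ on integral curves defined on all of $\R$. It has the same marginals and is invariant under integer shifts of time.

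\medskip\noindent\emph{Step 1. An enlarged phase space.}
Let $e_1,\dots,e_m$ be the canonical basis of $\R^m$. Let $\ell_{jk}$ be the uniform probability measure on the open edge $(e_j,e_k)$, and let $\nu_{jk}=\max(f_{kj},0)\,\nu$. On $\R^{2d}\times\R^m$ consider the finite measure
$$\tilde\nu=\sum_j\nu_j\otimes\delta_{e_j}+\sum_{j\ne k}\nu_{jk}\otimes\ell_{jk}$$
and the bounded field
$$Y=(\xi,-F_j,0)\ \text{ on }\{r_j>0\}\times\{e_j\},\qquad Y=(0,0,e_k-e_j)\ \text{ on }\{f_{kj}>0\}\times(e_j,e_k).$$
These sets are disjoint and their union carries $\tilde\nu$. We set $Y=0$ elsewhere. Since $f_j\nu=\sum_{k\neq j}(\nu_{kj}-\nu_{jk})$, equation \eqref{balance} gives, for any test function $\varphi$,
$$\int Y\cdot\nabla\varphi\,d\tilde\nu=-\sum_j\int\varphi(\cdot,e_j)f_j\,d\nu+\sum_{j\ne k}\int\big(\varphi(\cdot,e_k)-\varphi(\cdot,e_j)\big)\,d\nu_{jk}=0 .$$
Let $\mathbb P$ be the measure on paths $(X(\tau),y(\tau))$ associated with the normalization of $\tilde\nu$.

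\medskip\noindent\emph{Step 2. Structure of the paths.}
Almost every path stays in $\supp\tilde\nu$, and spends zero time in any prescribed $\tilde\nu$-null set. While $y$ is in an open edge, $X$ is constant, and therefore $\dot y$ is constant too. So $y$ crosses the edge in time exactly $1$. These \emph{switching intervals} form a locally finite family. Between two of them, $y$ is a fixed vertex $e_j$, and $X$ is a $j$-arc by \eqref{force}.

\medskip\noindent\emph{Step 3. Switches occur at switching points.}
Fix $j\ne k$. For each path, almost every element of the set
$$S=\{\tau:X(\tau)\in Z_{jk},\ y(\tau)=e_j\}$$
is a density point of $S$. Such a point is interior to a $j$-arc. By Fubini's theorem, there is a time $\tau_0$ which is a density point of $S$ for almost every path with $\tau_0\in S$. Choose a $\sigma$-compact set of these paths with the same probability, and let $A_{jk}$ be its image under $(X,y)\mapsto X(\tau_0)$.

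Then $A_{jk}$ is $\sigma$-compact and $\nu_j(Z_{jk}\setminus A_{jk})=0$. Through each point of $A_{jk}$ passes a $j$-arc with the density property of Definition~\ref{d:broken}. By \eqref{flux}, $\nu_{jk}$ is carried by $A_{jk}\cap A_{kj}\cap\{\kappa_{jk}\ne0\}$, which consists of switching points. Each switch lasts one unit of time, so almost every path switches only at such points.

\medskip\noindent\emph{Step 4. Conclusion.}
With positive probability, $y$ spends a positive amount of time at the vertices during $[0,1]$. By Poincar\'e's recurrence theorem, almost every such path spends an infinite amount of time at the vertices, both in the past and in the future. Collapse each switching interval of such a path to a point. The result is a broken trajectory defined on $\R$ and contained in $\supp\nu$. \qed

\section{Degenerate situations: the examples}\label{s:ex}

We now prove Theorem~\ref{t:ex}. In both examples, each mode sees a single barrier and is non-trapping. A wave is nevertheless trapped between the two barriers, because it changes mode each time it travels from one to the other.

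\medskip\noindent{\bf The barriers.}
Fix even functions $b,\beta\in C_0^\infty(\R)$ such that
\begin{itemize}
\item $b(0)=1$, $\supp b=[-1,1]$, and $b'<0$ on $(0,1)$;
\item $\beta=1$ on $[-1,1]$, $\supp\beta=[-2,2]$, and $\beta'<0$ on $(1,2)$.
\end{itemize}
Put $z_\pm=(\pm3,0,\dots,0)$ and $V_\pm(x)=b(x_1\mp3)\prod_{i\ge2}\beta(x_i)$. Let $\chi(x)=\prod_i\chi_0(x_i)$, where $\chi_0$ is a positive Schwartz function equal to $1$ on $[-6,6]$.

\begin{lem}\label{l:nt}
There is $\delta_0>0$ with the following property. If $|W|+\jx|\nabla W|\le\delta_0$, then along every trajectory of $\frac12|\xi|^2+V_\pm+W$ with energy in $I_0$, the second derivative of $|x(t)-z_\pm|^2$ is bounded below by a positive constant. In particular these energies are non-trapping.
\end{lem}

\begin{proof}
Half of this derivative is at least $|\xi|^2-(x-z_\pm)\cdot\nabla V_\pm-4\delta_0$. The term $-(x-z_\pm)\cdot\nabla V_\pm$ is nonnegative, and it has a positive lower bound on the compact set $\{\frac18\le V_\pm\le\frac78\}$. On the energy surface $V_\pm\le\frac34+\delta_0$, and where $V_\pm<\frac18$ we have $|\xi|^2\ge\frac14-2\delta_0$.
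\end{proof}

\noindent{\bf The projectors.}
Let $\theta$ be smooth and nondecreasing, with $\theta=0$ on $(-\infty,-1]$ and $\theta=1$ on $[1,\infty)$. Given $\alpha\ge0$, let $\Pi_1$ be the projector on the vector $(\cos\alpha\theta(x_1),\sin\alpha\theta(x_1))$, and let $\Pi_2=\Id-\Pi_1$. Then $\kappa_{12}=\alpha|\xi_1|\theta'(x_1)$.

\medskip\noindent{\bf The longitudinal profile.}
Let $p_\eps=-\frac{\eps^2}2\partial_{x_1}^2+b(x_1+3)+b(x_1-3)$ on $(-3,3)$, with Dirichlet conditions. By Weyl's law, it has eigenvalues $e_\eps\to\frac12$. Let $\varphi_\eps$ be corresponding real normalized eigenfunctions. By Agmon's estimate \cite[Chapter 6]{DS}, $\varphi_\eps$ is $O(e^{-c/\eps})$ in $H^1$ near $\pm3$. We fix $\chi_1\in C_0^\infty((-3,3))$, equal to $1$ on $[-2,2]$, such that $1-\chi_1$ is supported in that region.

\medskip
We shall use the following observation. Suppose that $u$ is supported in a fixed ball and that $E'\in I$. Applying the resolvent at $z=E'+i\eta$ to $(P(\eps)-z)u$ and letting $\eta\to0$, we get
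\begin{equation}\label{lower}
\|u\|\le C_s\,\mathcal N_{I,s}(\eps)\,\|(P(\eps)-E')u\| .
\end{equation}

\subsection{Optimality of the constant $\pi$}

Let $d=2$. Take a smooth function $\psi$ with $\psi=0$ on $[-1,1]$ and $\psi(t)=\pm3$ for $\pm t\ge2$. Let $G$ be smooth and odd, bounded with all its derivatives, positive on $(0,\infty)$, and such that $G'(0)=0$. Put
$$W=\tfrac12\omega^2x_2^2\,\chi,\qquad h=\chi\,G(x_2-\psi(x_1)),$$
$$E_1=V_-+W+\theta(x_1)h,\qquad E_2=V_++W-(1-\theta(x_1))h,\qquad M_\alpha=E_1\Pi_1+E_2\Pi_2 .$$
We fix $\omega>0$ small and take $G$ small in $C^1$. Then (NT) holds by Lemma~\ref{l:nt}. We have $E_1-E_2=V_--V_++h$, with $h>0$ on $\supp V_-$ and $h<0$ on $\supp V_+$. So $\CC$ is exactly the curve $x_2=\psi(x_1)$.

\medskip\noindent{\bf The angle.}
A contact point with $\kappa_{12}\ne0$ must satisfy $|x_1|<1$ and $x_2=\xi_2=0$. Consider a trajectory $\gamma$ of $H_1$, with energy in $I_0$, through a point satisfying these conditions. On the segment $\{-3\le x_1\le1,\ x_2=0\}$ we have $\partial_2E_1=0$ and $E_1=b(x_1+3)$. So $\gamma$ runs along this segment from $x_1=1$ to a turning point in $(-3,-2)$, and back to $x_1=1$. At all other times $|x-z_-|>4$, by the convexity in Lemma~\ref{l:nt}. Thus $\gamma$ traverses $\{|x_1|<1,\ x_2=0\}$ exactly twice.

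Since $E_1\ne E_2$ at the turning point, $J(\gamma)=\{1\}$. All the points of the two passages are therefore branching points, and
$$\Theta(\gamma)=2\alpha\int\theta'=2\alpha .$$
The same argument applies to $H_2$, and all other trajectories have angle zero. By Theorem~\ref{t:main}, (R) holds for $\alpha<\pi/2$.

\medskip\noindent{\bf The quasimode.}
Let $\alpha=\pi/2$ and $\mathbf e=(1,0)$. Then $M_\alpha\mathbf e=E_1\mathbf e$ for $x_1\le-1$, and $M_\alpha\mathbf e=E_2\mathbf e$ for $x_1\ge1$. For $|x_1|\le1$, both eigenvalues differ from $W$ by at most $|h|$. Hence, on $\{|x_1|\le3,\ |x_2|\le1\}$,
$$\big|M_\alpha\mathbf e-\big(b(x_1+3)+b(x_1-3)+\tfrac12\omega^2x_2^2\big)\mathbf e\big|\le|G(x_2)| .$$
The function
$$u=(\chi_1\varphi_\eps)(x_1)\,\beta(2x_2)\,\eps^{-1/4}e^{-\omega x_2^2/(2\eps)}\,\mathbf e$$
has norm bounded below, and
\begin{equation}\label{err}
\big\|(P(\eps)-e_\eps-\eps\omega/2)u\big\|\le Ce^{-c/\eps}+C\sup_{t>0}G(t)e^{-\omega t^2/(4\eps)} .
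\end{equation}
Since $G(t)=O(t^3)$, the right side is $O(\eps^{3/2})$. By \eqref{lower}, (R) fails.

Finally, let $\delta(\eps)\to0$. We may assume that $\delta$ is bounded and nonnegative. The function
$$\bar G(t)=\inf_{0<\eps\le1}\exp\frac{\omega t^2/4-\delta(\eps)-\sqrt\eps}{\eps}$$
is positive and nondecreasing on $(0,\infty)$. So we can choose $G\le\bar G$ there. For instance, take $G(t)=\sum_{l\ge1}\delta_lG_0(lt)$, where $G_0$ is smooth, odd, zero on $[0,1]$, positive beyond $1$ and constant at infinity, and where the $\delta_l>0$ decrease fast enough. The right side of \eqref{err} is then $O(e^{-(\delta(\eps)+\sqrt\eps)/\eps})$. With \eqref{lower}, this completes the proof of Theorem~\ref{t:ex}(a).

\begin{rem}\label{r:dim}
The lower bound holds in every dimension $d\ge2$: replace $x_2^2$ by $x_2^2+\dots+x_d^2$ in $W$, and use the same transverse factor in each of these variables in $u$.
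\end{rem}

\begin{rem}
The hypothesis of Theorem~\ref{t:main}(a) cannot be dropped. For $d=1$, the potential $\operatorname{diag}(b(x+3),b(x-3))$ satisfies (R), being a direct sum of non-trapping scalar potentials. It also has the form \eqref{smooth} with $E_1=b(x+3)+b(x-3)$, $E_2=0$ and the projectors above for $\alpha=\pi/2$. For this decomposition $H_1$ is trapping.
\end{rem}

\subsection{A gap of order two}

A quadratic gap has size $\eps$ on a wave packet of width $\sqrt\eps$, so it now affects the transfer. We compensate for it by a small perturbation of the eigenvalues. This perturbation is different in each of a sequence of layers, one layer for each value $\eps_n$ of the parameter.

For $\omega_1,\omega_2>0$, let $h_j=\frac12(-\partial_y^2+\omega_j^2y^2-\omega_j)$ on $L^2(\R_y)$. Let $\phi_j>0$ be its normalized ground state, so that $h_j\phi_j=0$. Put $\mathsf J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Given real functions $\ell(t)$ and $\vartheta(t)$, define
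$$\mathcal L=i\big(\partial_t+\alpha\theta'(t)\mathsf J\big)-\operatorname{diag}\big(h_1,\ h_2+\ell(t)y+\vartheta(t)\big).$$

\begin{lem}\label{l:control}
There is $\alpha>0$, depending only on $\omega_1$ and $\omega_2$, with the following property. For every $n\ge1$ there are real functions $\ell,\vartheta\in C_0^\infty((-1,1))$ and $w\in C^\infty(\R_t,\mathcal S(\R_y)^2)$ such that
$$w=(\phi_1,0)\ \text{ for }t\le-1,\qquad w=(0,\phi_2)\ \text{ for }t\ge\tfrac32,\qquad\|\mathcal Lw\|_{L^2(\R^2)}\le1/n .$$
\end{lem}

\begin{proof}
\emph{Step 1. Reduction.}
Consider the unitary operators $\WW(q,\eta,\sigma)f(y)=e^{i\sigma+i\eta y}f(y-q)$. For real $q,\sigma\in C_0^\infty((-1,1))$, put $\WW_t=\WW(q(t),\dot q(t),\sigma(t))$ and
$$\ell=-\ddot q-\omega_2^2q,\qquad\vartheta=-\dot\sigma-\tfrac12\dot q^2+\tfrac12\omega_2^2q^2 .$$
A direct computation gives $(i\partial_t-h_2-\ell y-\vartheta)\WW_t=\WW_t(i\partial_t-h_2)$. Hence, if $w=(e^{-ith_1}g_1,\ \WW_te^{-ith_2}g_2)$, then $\|\mathcal Lw(t)\|=\|\dot g-\mathcal A(t,\WW_t)g\|$, where
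$$\mathcal A(t,B)=\alpha\theta'(t)\begin{pmatrix}0&e^{ith_1}Be^{-ith_2}\\-e^{ith_2}B^*e^{-ith_1}&0\end{pmatrix}.$$

\emph{Step 2. An averaged system.}
The inversion formula for the Weyl transform \cite[Chapter 1]{Fo} reads
$$(\,\cdot\,,\phi_2)\phi_1=\frac1{2\pi}\iint\big(\phi_1,\WW(q,\eta,0)\phi_2\big)\,\WW(q,\eta,0)\,dq\,d\eta .$$
The coefficient is a Gaussian, hence integrable. Absorb its phase in $\sigma$ and normalize its modulus. We find $c_0>0$ such that $K=-c_0(\,\cdot\,,\phi_2)\phi_1$ is the average of $\WW(q,\eta,\sigma)$ with respect to a probability measure on $\R^3$. We set $\alpha=\pi/(2c_0)$. Then
$$g^0=\big(\cos(\pi\theta/2)\,\phi_1,\ \sin(\pi\theta/2)\,\phi_2\big)$$
solves $\dot g^0=\mathcal A(t,K)g^0$.

\emph{Step 3. Relaxation.}
We claim that $q$ and $\sigma$ can be chosen so that
$$e(t)=\int_{-1}^t\big(\mathcal A(t',K)-\mathcal A(t',\WW_{t'})\big)g^0(t')\,dt'$$
is arbitrarily small in $L^2(\R_y)$, uniformly in $t$.

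First approximate $K\phi_2$ and $K^*\phi_1$ by replacing the probability measure with one having finitely many atoms. Next cut $[-1,1]$ into short intervals, and share each of them among the atoms in proportion to their weights. For each atom, $t\mapsto\mathcal A(t,\WW)g^0(t)$ is continuous. By convergence of Riemann sums, the claim therefore holds if $(q,\dot q,\sigma)$ is replaced by the resulting step function $(q^0,\eta^0,\sigma^0)$.

This step function is a limit in measure of triples $(q,\dot q,\sigma)$ with $q,\sigma\in C_0^\infty((-1,1))$. Indeed, on a much finer subdivision with nodes $t_l$, take $q(t)=q^0+\eta^0(t-t_l)$ and $\sigma=\sigma^0$, and modify these functions on tiny neighborhoods of the nodes. Since $\WW$ is unitary and strongly continuous, the claim follows by dominated convergence.

\emph{Step 4. Conclusion.}
Let $\zeta$ be smooth, equal to $1$ for $t\le1$ and to $0$ for $t\ge3/2$. Put $g=g^0-\zeta e$. It is smooth with values in $\mathcal S^2$. Since $\dot e=0$ for $|t|\ge1$,
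$$\dot g-\mathcal A(t,\WW_t)g=-\dot\zeta e+\zeta\mathcal A(t,\WW_t)e .$$
The right side is supported in $[-1,3/2]$ and is $O(\sup_t\|e(t)\|)$. The corresponding $w$ has the required properties.
\end{proof}

\noindent{\bf The potential.}
Let $d=3$. By Sard's theorem, we can choose small $\omega_1\ne\omega_2$ such that $\omega_2^2-\omega_1^2$ is a regular value of
$$F=\frac{2(V_--V_+)}{x_2^2\,\chi}\qquad\text{on }\{x_2\ne0\}.$$
Let $\alpha$ and $(\ell_n,\vartheta_n,w_n)$ be given by Lemma~\ref{l:control}. Take $\zeta_n\in C_0^\infty((0,1))$ with disjoint supports, each equal to $1$ on some open interval $I_n$. Define
$$Q=\sum_n\beta(x_1/3)\,\beta(2x_2)\,\zeta_n(x_3)\Big(\sqrt{\eps_n}\,\ell_n(x_1)x_2+\eps_n\vartheta_n(x_1)+\eps_n\frac{\omega_1-\omega_2}2\Big),$$
$$E_1=V_-+\tfrac12\omega_1^2x_2^2\chi,\qquad E_2=V_++\tfrac12\omega_2^2x_2^2\chi+Q,\qquad M=E_1\Pi_1+E_2\Pi_2 .$$
If the $\eps_n$ are small enough, the series converges in $C^\infty$ and $Q$ is as small as we wish in $C^2$. Then (NT) holds by Lemma~\ref{l:nt}.

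For $|x_2|\le1$ we have
$$\partial_2^2(E_2-E_1)=(\omega_2^2-\omega_1^2)\chi+\partial_2^2Q\ne0,$$
because $\chi=1$ on $\supp Q$. For $|x_2|>1$ we have $E_2-E_1=\frac12x_2^2\chi\,(\omega_2^2-\omega_1^2-F)$, whose zeros are simple. So the gap vanishes at order at most two everywhere.

\medskip\noindent{\bf The quasimodes.}
Consider the $l$-th eigenvalue of $p_\eps$ on even functions. It is continuous in $\eps$, tends to $0$ with $\eps$, and is at least $c\,l^2\eps^2$. So it equals $\frac12$ for some $\eps=O(1/l)$. We choose the $\eps_n$ among these values. For $\eps=\eps_n$ we may then take $e_\eps=\frac12$ and $\varphi_\eps=A_\eps\cos(x_1/\eps)$ on $[-2,2]$. The amplitude $A_\eps$ is bounded because $\varphi_\eps$ is normalized.

Conjugate $P(\eps)$ by the rotation $e^{\alpha\theta(x_1)\mathsf J}$, and put $x_2=\sqrt\eps\,y$. On the set $\{|x_1|\le3,\ |x_2|\le\frac12,\ x_3\in I_n\}$, the operator $P(\eps)-\eps\omega_1/2$ becomes
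$$\tilde P=-\frac{\eps^2}2(\partial_1+\alpha\theta'\mathsf J)^2-\frac{\eps^2}2\partial_3^2+\operatorname{diag}\big(b(x_1+3)+\eps h_1,\ b(x_1-3)+\eps(h_2+\ell_ny+\vartheta_n)\big).$$
This operator is real. For $|x_1|\le2$, with $t=x_1$ in $\mathcal L$,
$$\big(\tilde P-\tfrac12\big)(e^{ix_1/\eps}w_n)=-e^{ix_1/\eps}\Big(\eps\mathcal Lw_n+\frac{\eps^2}2(\partial_1+\alpha\theta'\mathsf J)^2w_n\Big).$$
Define
$$U(x_1,y)=\begin{cases}\varphi_\eps(x_1)\,(\phi_1(y),0),&-3\le x_1\le-1,\\ A_\eps\operatorname{Re}\big(e^{ix_1/\eps}w_n(x_1,y)\big),&|x_1|\le2,\\ \varphi_\eps(x_1)\,(0,\phi_2(y)),&\frac32\le x_1\le3 .\end{cases}$$
The three formulas agree on the overlaps, and the first and third are exact solutions of $(\tilde P-\frac12)U=0$. Let $\tau_n\in C_0^\infty(I_n)$ be normalized in $L^2$, and put
$$u_n=\eps^{-1/4}\chi_1(x_1)\,\beta(4x_2)\,\tau_n(x_3)\,U(x_1,x_2/\sqrt\eps).$$
The regions $x_1\le-1$ and $x_1\ge\frac32$ show that $\|u_n\|\ge c>0$, uniformly in $n$. Since $w_n$ is rapidly decreasing in $y$,
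$$\big\|\big(\tilde P-\tfrac12\big)u_n\big\|\le C\eps_n/n+C_n\eps_n^2 .$$
Here $C$ does not depend on $n$, and $C_n$ depends on $w_n$, $\ell_n$, $\vartheta_n$ and $\tau_n$ but not on the choice of the sequence $(\eps_n)$. We finally require $C_n\eps_n\le1/n$. The error is then $o(\eps_n)$, and (R) fails by \eqref{lower}. This proves Theorem~\ref{t:ex}(b). \qed

\appendix
\section{Appendix: Reduction to compactly supported quasimodes}

We prove Proposition~\ref{p:qm}. For energies above $\|M_\infty\|$, this reduction is in \cite{J05} and \cite[Section 2.2]{DFJ}. The multiplier argument below also covers the energies between thresholds.

Suppose that (R) fails for $I$ and $s$. It then fails for every smaller $s>1/2$, so we may assume that $2s=1+\delta$ with $0<\delta<\min(\rho,1)$. There are sequences $\eps\to0$, $z=E'+i\eta$ with $E'\to E\in I$, and $u\in H^2$, such that $f=(P(\eps)-z)u$ satisfies
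$$\|\jx^{-s}u\|=1,\qquad\|\jx^sf\|=o(\eps).$$
We omit the index $n$. The imaginary part of $(f,u)$ gives $|\eta|\,\|u\|^2=o(\eps)$, and in particular $\eta=o(\eps)$. Its real part gives $\|\eps\nabla u\|\le C\|u\|$. Pairing the equation with $\jx^{-2s}u$ gives $\|\jx^{-s}\eps\nabla u\|\le C$.

Let $R\ge1$ and $r=|x|$. Let $\chi_R$ be smooth and nondecreasing, equal to $0$ for $r\le R$ and to $1$ for $r\ge2R$. Put
$$g=\chi_R(r)e^{-r^{-\delta}},\qquad w=\delta r^{-1-\delta}g,$$
and let $\phi$ be the radial function with $\nabla\phi=g\,x/r$. The eigenvalues $g'$ and $g/r$ of the Hessian $\phi''$ are both at least $w$. With $D=-i\nabla$ and $A=\frac\eps2(\nabla\phi\cdot D+D\cdot\nabla\phi)$, we have
$$\frac i\eps[P(\eps),A]=\eps D\cdot\phi''\,\eps D-\nabla\phi\cdot\nabla M-\frac{\eps^2}4\Delta^2\phi .$$
The quadratic form of the left side at $u$ is bounded by
$$\frac2\eps\big(|(Au,f)|+|\eta|\,|(Au,u)|\big)=o(1).$$
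Since $\Delta^2\phi=O(\jx^{-3})$, we deduce from \eqref{lr} that
\begin{equation}\label{a1}
\int w|\eps\nabla u|^2\le CR^{\delta-\rho}\int w|u|^2+o(1),
\end{equation}
with $C$ independent of $R$.

The matrix $\mathsf S=\operatorname{sgn}(E'-M_\infty)$ does not depend on $E'\in I$, and $\mathsf S(E'-M_\infty)\ge d_0$, where $d_0>0$ is the distance from $I$ to the spectrum of $M_\infty$. Pair the equation with $w\mathsf Su$ and take the real part. The term containing $\eta$ disappears and the term containing $\nabla w$ is $O(\eps)$. Hence
\begin{equation}\label{a2}
(d_0-CR^{-\rho})\int w|u|^2\le\frac12\int w|\eps\nabla u|^2+o(1).
\end{equation}
For $R$ large and fixed, \eqref{a1} and \eqref{a2} give $\int w(|u|^2+|\eps\nabla u|^2)\to0$. Thus $\jx^{-s}u$ and $\jx^{-s}\eps\nabla u$ tend to $0$ in $L^2(\{r\ge2R\})$.

Let $\tau\in C_0^\infty(\R^d)$ equal $1$ for $r\le2R$. Then $\|\tau u\|$ is bounded above and below, and
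$$(P(\eps)-E')\tau u=\tau f+i\eta\tau u-\eps^2\nabla\tau\cdot\nabla u-\frac{\eps^2}2(\Delta\tau)u=o(\eps)\quad\text{in }L^2 .$$
So $\tau u/\|\tau u\|$ is a quasimode at energy $E$. \qed

\begin{thebibliography}{99}

\bibitem{ARS} S. Almi, R. Rossi, G. Savar\'e: The superposition principle for the continuity equation with singular flux. arXiv:2506.15333.

\bibitem{AFFGP} L. Ambrosio, A. Figalli, G. Friesecke, J. Giannoulis, T. Paul: Semiclassical limit of quantum dynamics with rough potentials and well-posedness of transport equations with measure initial data. {\it Comm. Pure Appl. Math.} {\bf 64} (2011), 1199--1242.

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e: {\it Gradient flows in metric spaces and in the space of probability measures}, second edition. Birkh\"auser, 2008.

\bibitem{As} M. Assal: Resolvent estimates and resonance free domains for Schr\"odinger operators with matrix-valued potentials. arXiv:2009.03867.

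\bibitem{AFH} M. Assal, S. Fujii\'e, K. Higuchi: Semiclassical resonance asymptotics for systems with degenerate crossings of classical trajectories. {\it Int. Math. Res. Not.} (2024), no.~8, 6879--6905.

\bibitem{Bu} N. Burq: Semi-classical estimates for the resolvent in nontrapping geometries. {\it Int. Math. Res. Not.} (2002), no.~5, 221--241.

\bibitem{DS} M. Dimassi, J. Sj\"ostrand: {\it Spectral asymptotics in the semi-classical limit}. Cambridge University Press, 1999.

\bibitem{DFJ} T. Duyckaerts, C. Fermanian Kammerer, T. Jecko: Degenerated codimension 1 crossings and resolvent estimates. arXiv:0811.2103.

\bibitem{FR} C. Fermanian Kammerer, V. Rousse: Resolvent estimates and matrix-valued Schr\"odinger operator with eigenvalue crossings; application to Strichartz estimates. {\it Comm. Partial Differential Equations} {\bf 33} (2008), 19--44.

\bibitem{Fo} G. B. Folland: {\it Harmonic analysis in phase space}. Princeton University Press, 1989.

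\bibitem{GMMP} P. G\'erard, P. Markowich, N. Mauser, F. Poupaud: Homogenization limits and Wigner transforms. {\it Comm. Pure Appl. Math.} {\bf 50} (1997), 323--379. Erratum: {\bf 53} (2000), 280--281.

\bibitem{Hi} K. Higuchi: Resonance free domain for a system of Schr\"odinger operators with energy-level crossings, arXiv:1912.10180; and R\'esonances semiclassiques engendr\'ees par des croisements de trajectoires classiques, arXiv:2108.03420.

\bibitem{J03} T. Jecko: Semiclassical resolvent estimates for Schr\"odinger matrix operators with eigenvalues crossing. {\it Math. Nachr.} {\bf 257} (2003), 36--54.

\bibitem{J05} T. Jecko: Non-trapping condition for semiclassical Schr\"odinger operators with matrix-valued potentials. {\it Math. Phys. Electron. J.} {\bf 11} (2005), paper 2. Erratum: {\bf 13} (2007), paper 3.

\bibitem{Le} G. Lebeau: \'Equation des ondes amorties. In {\it Algebraic and geometric methods in mathematical physics}, Kluwer, 1996, 73--109.

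\bibitem{RS} M. Reed, B. Simon: {\it Methods of modern mathematical physics IV: Analysis of operators}. Academic Press, 1978.

\bibitem{RT} D. Robert, H. Tamura: Semi-classical estimates for resolvents and asymptotics for total scattering cross-sections. {\it Ann. Inst. H. Poincar\'e Phys. Th\'eor.} {\bf 46} (1987), 415--442.

\bibitem{Wa} X. P. Wang: Semiclassical resolvent estimates for $N$-body Schr\"odinger operators. {\it J. Funct. Anal.} {\bf 97} (1991), 466--483.

\end{thebibliography}
\end{document}
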